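\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\cG}{\mathcal G}

\begin{document}

\begin{center}
{\LARGE\bf BRST construction for infinite spin fields\\[4pt] of arbitrary symmetry type on $AdS_D$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent We construct a covariant gauge invariant Lagrangian for free bosonic infinite spin fields of arbitrary mixed symmetry in $AdS_D$, $D\ge4$. A field is labelled by a Young diagram of $O(D-3)$ and by two continuous parameters $p,q$. The BRST charge is given in closed form and is nilpotent for all $p,q$. An explicit algebraic kernel makes it Hermitian when $p^2+q^2$ and $p^2q^2$ are real, provided the parameters avoid a discrete set of values. We compute the BRST cohomology in a specified class of fields and find exactly when all physical kinetic terms have the same sign. The known BRST model on $AdS_4$ is the case $D=4$, $q=-p$. The same construction yields Lagrangians for massive bosonic fields of any symmetry type in $AdS_D$.
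\end{abstract}

\newpage

\section{Introduction}

Finding a covariant Lagrangian for each type of relativistic particle is one of the basic tasks of higher spin field theory. In $D$-dimensional Minkowski space the massless particles include those of infinite (continuous) spin \cite{Wig,Brink,BekSk}. Such a particle carries a dimensionful parameter and a representation of the short little group $O(D-3)$, which for bosons is given by a Young diagram $\lambda$. The diagram is empty in four dimensions. For $D>4$ the generic infinite spin field has mixed symmetry.

The field with empty $\lambda$, which we call totally symmetric, is well understood. Its Lagrangian is known in flat space \cite{ST,BKT} and in AdS space \cite{Met16,Zin}, where it depends on two continuous parameters. Buchbinder, Fedoruk, Isaev and Krykhtin \cite{BFIK} found a one-parameter first class constraint algebra on $AdS_4$ and derived a covariant BRST Lagrangian from it. The corresponding representation was studied in \cite{BFIP}, and Wigner-type constraints for symmetric fields in $AdS_D$ were obtained in \cite{AGP}.

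Less is known for non-empty $\lambda$. The frame-like Lagrangians of Khabarov and Zinoviev \cite{KhZ} use two-row tensors and correspond to one-row $\lambda$. For general $\lambda$, Alkalaev and Grigoriev \cite{AG} gave equations of motion in flat space. Metsaev \cite{Met21} gave light-cone actions in AdS for general $\lambda$, with both continuous parameters imaginary. The closest work to the present one is \cite{Met26}. There the construction of a BRST charge in the Poincar\'e patch is reduced, for any symmetry type, to nonlinear equations for certain spin operators, and these equations are solved for totally symmetric fields. To our knowledge, no covariant Lagrangian has been found for general $\lambda$.

In this paper we construct such a Lagrangian for every $D\ge4$ and every $\lambda$, with both continuous parameters present. It is written through covariant derivatives, so it holds in any coordinates and on global AdS space. It covers the principal and the complementary ranges of the parameters, and we determine the ghost-free part of these ranges for every $\lambda$. We also derive the physical content from the BRST complex.

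Several ingredients come from earlier work. Adding ghosts by extending the Lorentz algebra to $osp(D-1,1|2)$ is the method of Siegel and Zwiebach \cite{SZ}. The nonlinear spin algebra \eqref{BB} is due to Metsaev \cite{Met03,Met26}, and our operator \eqref{B} is a graded version of his light-cone solutions \cite{Met21,Met25}. The kernel is built from the Jucys--Murphy elements of the Brauer algebra, introduced by Nazarov \cite{Naz}. The cohomology is computed by elimination of quartets, as in \cite{BBG,AG}. The new steps are the covariant spin space for arbitrary $\lambda$, its Hermitian structure for general parameters, the coordinate-independent charge, and the reduction of the resulting theory to its physical components.

Two points of terminology should be fixed. First, for a system with infinitely many components the class of admissible configurations is part of the definition \cite{AG}. We specify this class when we count degrees of freedom. Second, we call a theory ghost-free if all its light-cone kinetic terms have the same sign. This is the classical unitarity of \cite{Met25}. We make no statement about positivity of the energy.

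Section 2 introduces the spin space and the flat space charge. Section 3 defines the operators needed in AdS space and finds their algebra. In section 4 we obtain the charge, the Lagrangian and the spectrum, recover the model of \cite{BFIK}, and treat massive fields. Section 5 contains a summary. The Hermitian structure is derived in the Appendix.

\section{Mixed-symmetry infinite spin fields in Minkowski space}\label{sec:flat}

Let $V$ be a complex superspace with basis $e_A$, $A=(a,\oplus,\ominus)$. The Lorentz indices $a=0,\dots,D-1$ are even and $\oplus,\ominus$ are odd. The metric has components $g_{ab}=\eta_{ab}$ (mostly plus) and $g_{\oplus\ominus}=-g_{\ominus\oplus}=1$. Adjacent indices are contracted as
\be
X\cdot Y=X_aY^a+X_\ominus Y_\oplus-X_\oplus Y_\ominus\,.
\ee
We write formulas with capital indices as if all indices were even. Signs are restored by the usual rule, under which an interchange of two odd symbols gives $-1$ and commutators become graded. A closed index loop gives the superdimension $\delta$. We put
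\be
\delta=D-2\,,\qquad \gamma=\tfrac12(\delta-1)=\tfrac12(D-3)\,.
\ee

The generators $S_{AB}=-S_{BA}$ of $osp(D-1,1|2)$ act on a vector operator $X_A$, and on each index of $S_{CD}$, by
\be\label{vec}
[S_{AB},X_C]=g_{BC}X_A-g_{AC}X_B\,.
\ee
We use matrix notation, $(SX)_A=S_{AB}X^B$ and $(S^2)_{AB}=S_{AC}S^C{}_B$, and antisymmetrize with weight one. Then $[S_{AB},X^B]=2\gamma X_A$ and $(S^2)_{[AB]}=(\gamma-\frac12)S_{AB}$. The Casimir operator $C=\frac12S_{AB}S^{BA}$ defines an operation on vector operators,
\be\label{prime}
X'_A:=\tfrac12[C,X_A]=\big((S-\gamma)X\big)_A\,.
\ee
The prime is a derivation, and it annihilates $S_{AB}$.

The components with odd indices are denoted by
\be
\Gamma_a=S_{\oplus a}\,,\quad \Gb_a=S_{\ominus a}\,,\quad T=-\tfrac12S_{\oplus\oplus}\,,\quad
\bar T=-\tfrac12S_{\ominus\ominus}\,,\quad N=-S_{\oplus\ominus}\,.
\ee
The operator $N$ is the ghost number. It counts the indices $\oplus$ minus the indices $\ominus$. With all signs explicit, we have
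\be\label{osp}
\begin{gathered}
\{\Gamma_a,\Gamma_b\}=2\eta_{ab}T\,,\quad \{\Gb_a,\Gb_b\}=2\eta_{ab}\bar T\,,\quad
\{\Gamma_a,\Gb_b\}=\eta_{ab}N-S_{ab}\,,\\
[T,\Gamma_a]=0\,,\quad [T,\Gb_a]=-\Gamma_a\,,\quad [T,\bar T]=-N\,,\\
\{\Gamma_a,X_\oplus\}=0\,,\quad [T,X_\oplus]=0\,,\quad \{\Gb_a,X_\oplus\}=X_a\,.
\end{gathered}
\ee
The Casimir operator splits as $C=C_L+\Omega+C_0$, where
\be\label{Csplit}
C_L=\tfrac12S_{ab}S^{ba}\,,\qquad \Omega=\Gamma^a\Gb_a-\Gb_a\Gamma^a\,,\qquad C_0=4\bar TT-N^2-2N\,.
\ee
Each of these three terms commutes with $T$.

Let $\mathcal S$ be the algebra of polynomials in graded-commuting variables $n_A$, taken modulo $n\cdot n=1$. The vector $n_A$ is a ghost extension of the auxiliary vector used in \cite{ST}. Since $\delta>0$, the harmonic decomposition holds just as in an ordinary space of dimension $\delta$ \cite{DBS}. Thus $\mathcal S=\bigoplus_{l\ge0}H_l$, where $H_l\subset V^{\otimes l}$ consists of the traceless symmetric tensors, and
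\be\label{nH}
n_Af=(n_Af)_{H_{l+1}}+\frac{1}{\delta+2l-2}\,\frac{\partial f}{\partial n^A}\,,\qquad f\in H_l\,.
\ee
The last term is absent for $l=0$.

We call a map between tensor powers of $V$ \emph{elementary} if it is a linear combination of compositions of permutations, contractions with $g$ and insertions of $g$. The operator $C$ and the projector onto $H_l$ are elementary. By \eqref{nH}, so is $n_A$, regarded as a map $\mathcal S\otimes V\to\mathcal S$.

Consider now the tensor-valued polynomials $\mathcal S\otimes V^{\otimes r}$, and put $P_A=n'_A$. From \eqref{vec} and \eqref{prime} we get
\be\label{Pn}
[P_A,n_B]=n_An_B-g_{AB}\,,\qquad n\cdot P=-P\cdot n=\gamma\,,
\ee
and therefore
\be\label{PP}
[P_A,P_B]=P_An_B-g_{AB}\,P\cdot n+(S-\gamma)_A{}^C(g_{CB}-n_Cn_B)=S_{AB}\,.
\ee
By \eqref{Pn}, $[P^2,n_A]=-2P_A$. Hence the operator
\be\label{Z}
Z=C+P^2+\gamma^2
\ee
commutes with $n_A$ as well as with $S_{AB}$, and it is determined by its action on constant tensors. Let $\Sigma_{AB}$ be the part of $S_{AB}$ acting on $V^{\otimes r}$. Writing $P_A=n^BS_{AB}+\gamma n_A$, one finds $P^2=-n\cdot\Sigma^2n-\gamma^2$ on constant tensors. Thus
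\be
Z=\tfrac12\Sigma_{AB}\Sigma^{BA}-n\cdot\Sigma^2n\,,
\ee
which is the Casimir operator of the stabilizer of $n_A$.

Let $\lambda$ be a Young diagram with $r$ boxes and $h\le\gamma$ rows. We define the \emph{spin space} $W_\lambda\subset\mathcal S\otimes V^{\otimes r}$ as the space of tensors of symmetry $\lambda$ that are traceless and transverse to $n_A$. On such tensors $n\cdot\Sigma^2n=r$, while $\frac12\Sigma_{AB}\Sigma^{BA}$ equals $r(\delta-1)$ plus twice the sum of all transpositions. So on $W_\lambda$
\be\label{Cl}
Z=C_\lambda:=\sum_i\lambda_i(\lambda_i+D-3-2i)\,.
\ee

Representations of a superalgebra need not be completely reducible, so we must show that $W_\lambda$ is a direct summand. Removing a box from the $i$-th row, of length $m$, lowers $C_\lambda$ by $2m+D-4-2i\ge1$. Hence $C_\tau<C_\lambda$ for every proper subdiagram $\tau$ of $\lambda$, and we can define
\be\label{Pi}
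\Pi_\lambda=\mathcal Y_\lambda\prod_{\tau\subsetneq\lambda}\frac{Z-C_\tau}{C_\lambda-C_\tau}\,.
\ee
Here $\mathcal Y_\lambda$ is the orthogonal Young projector that fixes the symmetry.

We show by induction on $r$ that $\prod_{\tau\subsetneq\lambda}(Z-C_\tau)$ makes every tensor of symmetry $\lambda$ traceless and transverse. By \eqref{Cl}, this implies that $\prod_{\tau\subseteq\lambda}(Z-C_\tau)$ annihilates all such tensors. The case $r=0$ is trivial. A contraction with $g$ or with $n$ commutes with $S_{AB}$ and $n_A$, and hence with $Z$. By the branching rule for the symmetric group, it maps tensors of symmetry $\lambda$ to sums of tensors of symmetries $\tau\subsetneq\lambda$. These are annihilated by $\prod_{\tau\subsetneq\lambda}(Z-C_\tau)$ by the induction hypothesis, which completes the step.

Thus $\Pi_\lambda$ is an elementary projector onto $W_\lambda$ that commutes with $S_{AB}$ and $n_A$. In the Appendix we show that it is Hermitian, and that $W_\lambda$ carries a nondegenerate Hermitian form $\langle\,\cdot\,|\,\cdot\,\rangle$ with
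\be\label{herm}
S_{ab}^\dagger=-S_{ab}\,,\quad \Gamma_a^\dagger=-\Gamma_a\,,\quad N^\dagger=-N\,,\quad
T^\dagger=T\,,\quad C^\dagger=C\,,\quad n_\oplus^\dagger=n_\oplus\,.
\ee

A field with values in $W_\lambda$ is an infinite collection of ordinary Lorentz tensor fields. We add ghosts $\eta_0,\mathcal P_0$ with $\{\eta_0,\mathcal P_0\}=1$, which anticommute with all other odd operators. In Minkowski space $(\Gamma^a\partial_a+\mu n_\oplus)^2=T\partial^2$ by \eqref{osp}, so the charge
\be\label{Qflat}
Q_{\rm flat}=\eta_0\,\partial^2+\Gamma^a\partial_a+\mu\,n_\oplus-T\mathcal P_0
\ee
is nilpotent. The real number $\mu$ is the infinite spin parameter. Our task is to extend \eqref{Qflat} to AdS space.

\section{Basic operators in $AdS_D$}\label{sec:ops}

Let $\nabla_a=e^\mu{}_a(\partial_\mu+\frac12\omega_\mu{}^{bc}S_{bc})$. Products of the $\nabla_a$ denote iterated covariant derivatives. In AdS space of radius $1/\rho$ we have $[\nabla_a,\nabla_b]=-\rho^2S_{ab}$, and so
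\be\label{dd}
(\Gamma^a\nabla_a)^2=T\,\nabla^2-\tfrac12\rho^2\,\Gamma^a\Gamma^bS_{ab}\,.
\ee
The same commutator and \eqref{vec} give
\be
\begin{aligned}
\nabla^2\nabla_a-\nabla_a\nabla^2&=\rho^2\big(2S_{ab}-(D-1)\eta_{ab}\big)\nabla^b\,,\\
[C_L,\Gamma_b]&=-\Gamma^a\big(2S_{ab}-(D-1)\eta_{ab}\big)\,,
\end{aligned}
\ee
from which
\be\label{Lich}
[\nabla^2+\rho^2C_L\,,\,\Gamma^a\nabla_a]=0\,.
\ee

The last term of \eqref{dd} obstructs a direct covariantization of \eqref{Qflat}. We will cancel it by replacing $\mu n_A$ with a vector operator whose components do not commute.

Let $J_A$ be any vector operator such that
\be\label{J}
[J_A,J_B]=S_{AB}\,,\qquad C+J^2=c\,,
\ee
where $c$ is a number. By \eqref{Pn}--\eqref{Z} and \eqref{Cl}, these conditions hold on $W_\lambda$ for
\be\label{Jq}
J_A=P_A+q\,n_A\,,\qquad c=q^2-\gamma^2+C_\lambda\,,
\ee
with any complex $q$. Using $J'=(S-\gamma)J$, we find
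\be\label{JJ1}
[J'_A,J_B]=J_AJ_B-g_{AB}J^2+\big(S(S-\gamma)\big)_{AB}=-[J_A,J'_B]\,.
\ee
The second equality follows by applying the prime to the first relation in \eqref{J}. Next,
\be
[J'_A,J'_B]=J'_AJ_B-g_{AB}\,J'\cdot J+(S-\gamma)_A{}^C[J_C,J'_B]\,.
\ee
When we insert \eqref{JJ1}, the terms $J'_AJ_B$ cancel. The left-hand side is antisymmetric, so we may antisymmetrize and drop the terms proportional to $g_{AB}$. This leaves
\be\label{JJ2}
[J'_A,J'_B]=J^2S_{AB}-\big(S(S-\gamma)^2\big)_{[AB]}=(J^2+\gamma^2-\gamma)S_{AB}-(S^3)_{[AB]}\,.
\ee

Now we introduce a second complex parameter $p$ and set $B_A=\rho(J'_A+pJ_A)$. On $W_\lambda$ this operator is
\be\label{B}
B_A(p,q)=\rho\,\big(n''_A+(p+q)\,n'_A+pq\,n_A\big)\,.
\ee
The terms linear in $p$ cancel in $[B_A,B_B]$ because of \eqref{JJ1}. From \eqref{J} and \eqref{JJ2} we obtain
\be\label{BB}
[B_A,B_B]=\rho^2\Big\{(c_2+k_D-C)\,S_{AB}-(S^3)_{[AB]}\Big\}\,,
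\ee
where
\be\label{c2}
c_2=p^2+c-\tfrac14(D-1)^2\,,\qquad k_D=\tfrac12(D^2-5D+8)\,.
\ee
At $\rho=1$, relation \eqref{BB} is the defining equation (2.8) of \cite{Met26}. We have thus solved that equation for every diagram $\lambda$.

\section{Mixed-symmetry infinite spin fields in $AdS_D$}

We first close the gauge algebra, then construct the Lagrangian and find its physical content. Two applications conclude the section.

\subsection{Closure of gauge algebra}\label{sec:alg}

We need the $\oplus\oplus$ component of \eqref{BB}. The operator $(S^3)_{\oplus\oplus}$ contains two summed indices, and we split it according to their parities. When both are even, the contribution is
\be
-\Gamma_aS^{ab}\Gamma_b=-\Gamma^a\Gamma^bS_{ab}-D(D-1)\,T\,.
\ee
When exactly one is odd, it is
\be
(2\Gamma^a\Gb_aT-DTN)+(DNT-2T\Gb^a\Gamma_a)=2T(\Omega+2D)\,,
\ee
where we used $\{\Gamma^a,\Gb_a\}=DN$ and $[N,T]=2T$. When both are odd, it is
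\be
-2(N^2-4T\bar T)\,T+4TN=2T(C_0-4)\,.
\ee
The sum of the three contributions is
\be
(S^3)_{\oplus\oplus}=-\Gamma^a\Gamma^bS_{ab}+2T(C-C_L-k_D)\,.
\ee
The left-hand side of \eqref{BB} equals $2B_\oplus^2$, and $S_{\oplus\oplus}=-2T$. Both $C$ and $k_D$ cancel, and we get
\be\label{B2}
B_\oplus^2=\rho^2\,T(C_L-c_2)+\tfrac12\rho^2\,\Gamma^a\Gamma^bS_{ab}\,.
\ee

The last term here is opposite to the last term of \eqref{dd}. We therefore define
\be\label{constr}
Q_1=\Gamma^a\nabla_a+B_\oplus\,,\qquad L_0=\nabla^2+\rho^2(C_L-c_2)\,.
\ee
On $W_\lambda$ the constant is
\be
c_2=p^2+q^2+C_\lambda-\tfrac12(D^2-4D+5)\,.
\ee
The operator $B_\oplus$ is a Lorentz scalar, so it commutes with $\nabla_a$ and $C_L$. It also anticommutes with $\Gamma_a$. Relations \eqref{osp}, \eqref{dd}, \eqref{Lich} and \eqref{B2} then give the gauge algebra
\be\label{alg}
Q_1^2=TL_0\,,\qquad [L_0,Q_1]=[L_0,T]=[T,Q_1]=0\,.
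\ee
It follows that the BRST charge
\be\label{Q}
Q=\eta_0L_0+Q_1-T\mathcal P_0
\ee
satisfies $Q^2=Q_1^2-TL_0=0$ for all $D\ge4$, all $\lambda$ and all complex $p,q$. It reduces to \eqref{Qflat} in the limit $\rho\to0$, $\rho\,pq\to\mu$, $\rho(p+q)\to0$.

\subsection{Lagrangian construction}\label{sec:lag}

By \eqref{herm}, the operators $L_0$, $T$ and $\Gamma^a\nabla_a$ are Hermitian with respect to $\int d^Dx\sqrt{-g}\,\langle\,\cdot\,|\,\cdot\,\rangle$. Each prime changes sign under conjugation, so
\be\label{Bdag}
B_\oplus(p,q)^\dagger=B_\oplus(-\bar p,-\bar q)\,.
\ee
To obtain a real Lagrangian for general parameters, we need an operator that reverses the sign of $p$. In the Appendix we construct, for $p\notin\gamma+\mathbb Z$, an invertible algebraic operator $R(p)$ on $W_\lambda$. These operators commute with each other and with $S_{AB}$, and they satisfy
\be\label{Rprop}
R(p)^\dagger=R(\bar p)\,,\qquad R(p)\,(X'_A+pX_A)=(X'_A-pX_A)\,R(p)
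\ee
for every elementary vector operator $X_A$. In particular, $R(p)B_A(p,q)=B_A(-p,q)R(p)$.

Suppose that $p^2+q^2$ and $p^2q^2$ are real. Then $p^2$ and $q^2$ are either both real or complex conjugate. Up to the signs and the order of $p$ and $q$, there are three cases, and in each we choose a kernel $\cG$:
\be\label{G}
\begin{array}{lll}
\text{(I)} & p,q\in i\mathbb R\quad\text{or}\quad q=-\bar p\,, & \cG=1\,;\\[3pt]
\text{(II)} & p\in\mathbb R\,,\quad q\in i\mathbb R\,, & \cG=R(p)\,;\\[3pt]
\text{(III)}\quad & p,q\in\mathbb R\,, & \cG=R(p)R(q)\,.
\end{array}
\ee
The arguments of $R$ must lie outside $\gamma+\mathbb Z$. By \eqref{Bdag} and \eqref{Rprop}, the operators $\cG$, $\cG L_0$, $\cG Q_1$ and $\cG T$ are Hermitian in all three cases.

The field is $\Phi=\phi+\eta_0\chi$, of total ghost number zero. This means that $N\phi=0$ and $N\chi=-\chi$. We take the Lagrangian
\be\label{Lag}
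\mathcal L=\big\langle\phi\,\big|\,\cG\,(L_0\phi-Q_1\chi)\big\rangle-\big\langle\chi\,\big|\,\cG\,(Q_1\phi-T\chi)\big\rangle\,.
\ee
The action is real. Since the form is nondegenerate and $\cG$ is invertible, the field equations are
\be\label{eom}
L_0\phi=Q_1\chi\,,\qquad Q_1\phi=T\chi\,,
\ee
that is, $Q\Phi=0$. By \eqref{alg}, the action is invariant under
\be\label{gauge}
\delta\phi=Q_1\epsilon-T\tilde\epsilon\,,\qquad \delta\chi=L_0\epsilon-Q_1\tilde\epsilon\,,
\ee
where $N\epsilon=-\epsilon$ and $N\tilde\epsilon=-2\tilde\epsilon$. An element of $W_\lambda$ contains at most one factor $n_\ominus$, and at most one index $\ominus$ in each row of $\lambda$. So $N\ge-h-1$, and the gauge symmetry has at most $h$ stages of reducibility.

The charge \eqref{Q}, the Lagrangian \eqref{Lag} and the transformations \eqref{gauge} constitute the covariant formulation we were seeking.

\subsection{Physical degrees of freedom}\label{sec:dof}

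We set $\rho=1$ and use Poincar\'e coordinates, $ds^2=(dx^mdx_m+dz^2)/z^2$, with $m=(+,-,i)$ and $\eta_{+-}=1$. The index $I=(i,z)$ labels the $D-2$ transverse directions. In the frame $dx^a/z$ we have
\be
\begin{gathered}
\nabla_a=z\partial_a-S_{az}\,,\\
\nabla^2=z^2\Box+(z\partial_z)^2-(D-1)z\partial_z-2zS_{mz}\partial^m+\Upsilon\,,
\end{gathered}
\ee
where $\Box=\partial^m\partial_m$ and $\Upsilon=S_{mz}S^m{}_z$.

We first specify the class of fields. Grade $W_\lambda$ by the boost weight $w$, where $e_\pm$ and $n_\pm$ have weight $\pm1$. Let $\mathcal F$ be the space of functions whose Fourier transform in $x^-$ is smooth and vanishes outside a compact set of nonzero momenta. On this space $\partial_-$ is invertible. Fields and gauge parameters are formal series
\be\label{class}
\sum_{w\le w_0}\Phi_w\,,
\ee
where $w_0$ is arbitrary and each $\Phi_w$ is a finite sum of vectors of weight $w$ with coefficients in $\mathcal F$. This class is preserved by $Q$ and by the isometry algebra, since both shift $w$ by at most one. The Hermitian form pairs weight $w$ with weight $-w$, so the Lagrangian \eqref{Lag} is a finite sum on every field of the class.

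Next we remove the term $S_{mz}\partial^m$ from $L_0$ by the substitution $\chi=\tilde\chi+2\Gb_z\phi$. In the new variables the charge acts as
\be\label{Qt}
(\phi,\tilde\chi)\ \mapsto\ \Big((Q_1-2T\Gb_z)\phi-T\tilde\chi\,,\ \ \tilde L\phi-(Q_1-2\Gb_zT)\tilde\chi\Big)\,,
\ee
where $\tilde L=L_0-2\{Q_1,\Gb_z\}+4\Gb_zT\Gb_z$. Put $\Omega_z=\Gamma_z\Gb_z-\Gb_z\Gamma_z$. From \eqref{osp} we find
\be
\begin{gathered}
\{Q_1,\Gb_z\}=-zS_{mz}\partial^m+Nz\partial_z+B_z-\Gamma^m\Gb_m+\Upsilon\,,\\
2\Gamma^m\Gb_m=\Omega-\Omega_z+(D-1)N\,,\qquad 4\Gb_zT\Gb_z=C_0+N^2+2\Omega_z\,.
\end{gathered}
\ee
The Casimir operator of the subalgebra that fixes $e_z$ is $\hat C=C+\Upsilon-\Omega_z$. Collecting terms, we obtain
\be\label{Lt}
\tilde L=z^2\Box+(z\partial_z-N)(z\partial_z-N-D+1)+2C-\hat C-2B_z-c_2\,.
\ee
This operator has weight zero. So the only part of \eqref{Qt} that raises the weight is $d_0=z\Gamma_+\partial_-$, acting with opposite signs on $\phi$ and $\tilde\chi$. We denote the rest of \eqref{Qt} by $d_1$.

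Let us find the cohomology of $\Gamma_+$. On $V$ this operator maps $e_-$ to $e_\oplus$ and $e_\ominus$ to $-e_+$, and it annihilates the other basis vectors. Its cohomology is therefore spanned by the $e_I$. By the K\"unneth formula, its cohomology on a tensor power of $V$ is the space of transverse tensors.

An elementary map induces on this cohomology the same combination of permutations, contractions and insertions in $\delta$ Euclidean dimensions. For permutations and contractions this is immediate. For insertions it holds because the non-transverse part of $g$ is $\Gamma_+$-exact. The same conclusion applies to maps that also involve the closed vector $e_z$, such as $B_z$ and $\hat C$.

We apply this to the projectors onto $H_l$ and $W_\lambda$. The cohomology of $\Gamma_+$ in $W_\lambda$ is then the space $W^{\rm lc}_\lambda$ of polynomial traceless tensor fields of symmetry $\lambda$ tangent to the sphere $S^{D-3}$. It has $w=N=0$. The operators $C$, $\hat C$, $B_z$ and $\cG$ act on it by their defining formulas with transverse indices. By \eqref{pair}, the form $\langle\,\cdot\,|\,\cdot\,\rangle$ induces on it the positive $L^2$ product.

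Choose an inclusion $\iota$ of cohomology representatives and a projection $\pi$ onto them, both preserving $w$ and $N$. Since $z\partial_-$ is invertible, there is an operator $\Theta$ of weight $-1$ and ghost number $-1$ with
\be
d_0\Theta+\Theta d_0=1-\iota\pi\,,\qquad \Theta^2=0\,,\quad \Theta\iota=0\,,\quad \pi\Theta=0\,.
\ee
We use the homological perturbation lemma \cite{Cr}. It states that, if $1+\Theta d_1$ is invertible, then $\iota_\infty=(1+\Theta d_1)^{-1}\iota$ is a homotopy equivalence from the cohomology of $d_0$, with differential $\pi d_1\iota_\infty$, to the full complex.

Here $\Theta d_1$ lowers the weight, so the geometric series for the inverse converges in the class \eqref{class}. The projection $\pi$ vanishes on negative weights, and hence $\pi d_1\iota_\infty=\pi d_1\iota$. All terms of \eqref{Qt} other than $\tilde L$ change $N$ and drop out. The BRST complex is thus equivalent to the two-term complex
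\be
\mathcal F\otimes W^{\rm lc}_\lambda\ \xrightarrow{\ \eta_0\tilde L\ }\ \eta_0\,\mathcal F\otimes W^{\rm lc}_\lambda\,.
\ee
Write an element on the left as $z^{(D-2)/2}\psi$. We conclude that \emph{the solutions of \eqref{eom} modulo \eqref{gauge} are in one-to-one correspondence with the $W^{\rm lc}_\lambda$-valued solutions of}
\be\label{lc}
\Big(\Box+\partial_z^2-\frac{A}{z^2}\Big)\psi=0\,,\qquad A=c_2+\tfrac14D(D-2)+\hat C-2C+2B_z\,.
\ee
There is no cohomology at negative ghost number, so the chain of reducibility relations is exact. The operator $A$ coincides with the light-cone mass operator, eq.~(3.14) of \cite{Met21}.

The action reduces in the same way. For the field built from $\psi$ by $\iota_\infty$, both $\Phi$ and $Q\Phi$ have weights $w\le0$. Only their weight zero parts contribute to \eqref{Lag}, which gives
\be\label{lcact}
\sqrt{-g}\,\mathcal L=\Big\langle\psi\,\Big|\,\cG\Big(\Box+\partial_z^2-\frac{A}{z^2}\Big)\psi\Big\rangle_{L^2}\,.
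\ee

It remains to find the signs of $\cG$. By Frobenius reciprocity and the branching rule from $O(D-2)$ to $O(D-3)$, the space $W^{\rm lc}_\lambda$ contains once each traceless $O(D-2)$ tensor whose diagram $\ell$ satisfies
\be\label{spec}
\ell_1\ge\lambda_1\ge\ell_2\ge\dots\ge\lambda_h\ge\ell_{h+1}\ge0\,.
\ee
If $h=\gamma$, which requires odd $D$, the tensors with $\ell_{h+1}\ge2$ vanish identically and are omitted.

Let $h_j$ be the height of the $j$-th column of $\lambda$, with $h_j=0$ for $j>\lambda_1$. The diagrams \eqref{spec} are obtained from $\lambda$ by adding at most one box to each column. By \eqref{Rell}, adding a box to column $j$ multiplies the eigenvalue of $R(p)$ by
\be
\frac{\xi_j-p}{\xi_j+p}\,,\qquad \xi_j=\gamma+j-1-h_j\,.
\ee
For real $p$ this factor has the sign of $\xi_j^2-p^2$. Let $\Xi_\lambda$ be the set of the numbers $\xi_j$, $j\ge1$, omitting those with $j\ge2$ and $h_j=\gamma$. Its smallest element is $\gamma-h\ge0$. Every diagram of the spectrum is reached from $\lambda$ by adding boxes one at a time within the spectrum, and every element of $\Xi_\lambda$ occurs in some such step.

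Hence \emph{the theory is ghost-free exactly under the following conditions}:
\be\label{pos}
\begin{array}{ll}
\text{(I)} & \text{always}\,;\\[2pt]
\text{(II)} & |p|<\frac12(D-3)-h\,;\\[2pt]
\text{(III)}\quad & \text{no element of }\Xi_\lambda\text{ lies between }|p|\text{ and }|q|\,.
\end{array}
\ee
The overall sign of $\cG$ can then be chosen to make all kinetic terms positive. For empty $\lambda$ these conditions agree with the principal and complementary series in Table~I of \cite{Met25}. The mixed-symmetry fields of \cite{Met21} form the part $p,q\in i\mathbb R$ of case (I).

\subsection{Totally symmetric field}

Let $\lambda$ be empty, so that $W_\lambda=\mathcal S$. Let $f$ be a traceless symmetric Lorentz tensor field of rank $s$, contracted with the $n^a$. Put
\be
K=2s+D-2\,,\qquad \xi=\tfrac12(K-1)\,,\qquad \omega=n_\ominus n_\oplus\,,\qquad b(x)=\rho(x+p)(x+q)\,.
\ee
The elements $f$, $n_\ominus f$ and $(1+K\omega)f$ belong to $H_s$, $H_{s+1}$ and $H_{s+2}$ respectively. The transitions $H_l\to H_{l+1}$ and $H_{l+1}\to H_l$ enter $B_A$ with the factors $b(l+\gamma)$ and $b(-l-\gamma)$ relative to $n_A$. Denote the traceless symmetrized gradient by grad, and let ${\rm div}=\nabla^a\partial/\partial n^a$. Using $\Gamma_a=n_\oplus\partial/\partial n^a-n_a\partial/\partial n_\ominus$, we find
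\be
\begin{aligned}
Q_1f&=n_\oplus\big({\rm div}f+b(\xi)f\big)\,,\\
Q_1(1+K\omega)f&=n_\oplus\big(-K\,{\rm grad}f+b(-\xi-1)f\big)\,,\\
K\,Q_1n_\ominus f&=-K\,{\rm grad}f-\big(1+(K-2)\omega\big){\rm div}f\\
&\qquad+b(-\xi)f-b(\xi+1)(1+K\omega)f\,.
\end{aligned}
\ee
Here $K$ and $\xi$ refer to the rank of $f$.

We expand the fields and the gauge parameter as
\be
\phi=\sum_s\frac{u_s}{K}\big[(1+K\omega)\varphi_{2,s}-\varphi_s\big]\,,\quad
\chi=n_\ominus\sum_su_s\varphi_{1,s}\,,\quad \epsilon=n_\ominus\sum_su_s\varepsilon_s\,,
\ee
where $u_s=(2s+D-2)u_{s-1}$. From now on $K$ and $\xi$ are operators that measure the rank, and we put $l^+={\rm grad}$ and $l=-K\,{\rm div}$. The gauge transformations become
\be
\delta\varphi=\big(l^+-b(-\xi)\big)\varepsilon\,,\quad \delta\varphi_1=L_0\varepsilon\,,\quad
\delta\varphi_2=\big(l-b(\xi+1)\big)\varepsilon\,,
\ee
and the field equations become
\be
\begin{gathered}
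L_0\varphi=\big(l^+-b(-\xi)\big)\varphi_1\,,\qquad L_0\varphi_2=\big(l-b(\xi+1)\big)\varphi_1\,,\\
\big(l-b(\xi)\big)\varphi-\big(l^+-b(-\xi-1)\big)\varphi_2+K\varphi_1=0\,.
\end{gathered}
\ee

For $D=4$, traceless tensors are equivalent to two-component spin-tensors. The operators $K$, $l$, $l^+$ are then those of \cite{BFIK}, normalized by $[l^+,l]=K\partial^2$ in flat space. Take $q=-p$ and $-\rho p^2=\mu+\rho/4$. Then
\be
\begin{gathered}
b(\pm\xi)=\mu+\tfrac14\rho K^2-\tfrac12\rho(K-1)\,,\qquad b\big(\pm(\xi+1)\big)=\mu+\tfrac14\rho K^2+\tfrac12\rho(K+1)\,,\\
L_0=\nabla^2+\rho^2(s^2+2s+3)+2\rho\mu\,.
\end{gathered}
\ee
With $\kappa=-\rho^2$, these are exactly the gauge transformations and field equations of \cite{BFIK}. Our $L_0$ equals their $L_0-\kappa$. The shift by $-\kappa$, which was introduced there through an ordering prescription, is contained here in \eqref{c2}. The model belongs to case (I), so it is ghost-free, and by \eqref{spec} it contains every integer helicity once.

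\subsection{Massive fields of finite spin}

The derivation of \eqref{Q} used only \eqref{J}. The reduction to \eqref{lc} and \eqref{lcact} used in addition that the spin space and $J_A$ are given by elementary maps. These requirements also have a finite-dimensional solution.

Add to $V$ an even unit vector $e_\bullet$. Let $\sigma$ be a non-empty diagram with $t$ boxes and at most $(D-1)/2$ rows, and let $W$ be the space of traceless tensors of symmetry $\sigma$ over $V\oplus\mathbb Ce_\bullet$. The operator $J_A=iS_{A\bullet}$ satisfies \eqref{J}. In this case $C+J^2$ is the Casimir operator of $osp(D,1|2)$, with value
\be
c=\sum_i\sigma_i(\sigma_i+D-1-2i)\,.
\ee
This number strictly decreases when a box is removed. The argument following \eqref{Pi}, with this Casimir operator in place of $Z$, therefore gives a Hermitian projector onto $W$. The space $(V\oplus\mathbb Ce_\bullet)^{\otimes t}$ is a sum of copies of $V^{\otimes k}$ with $k\le t$, and both the projector and $J_A$ are elementary on it.

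Let $p$ be real and put $E=p+(D-1)/2$. Then \eqref{c2} gives $c_2=E(E-D+1)+c$, the Casimir value for lowest energy $E$ and spin $\sigma$. Since $J_\oplus^\dagger=J_\oplus$, we have $B_\oplus^\dagger=\rho(pJ_\oplus-J'_\oplus)$. The operator $J_A$ changes $k$ by one, so by \eqref{Rprop} the required kernel is $\cG=(-1)^kR(p)$. It is defined and invertible for all but finitely many $p$.

With these data, \eqref{Lag} is a gauge invariant Lagrangian with finitely many fields. Its light-cone components form one traceless $O(D-1)$ tensor of symmetry $\sigma$. Under $O(D-2)$ they split into diagrams that differ only in the bottom boxes of the columns of $\sigma$. Let $\sigma$ have $s$ columns, of heights $h_j$. The bottom box of column $j$ contributes to $\cG$ the factor $(p-\zeta_j)/(p+\zeta_j)$, where $\zeta_j=\gamma+j-h_j$ and $0\le\zeta_j\le\zeta_s$. The theory is therefore ghost-free for $p>\zeta_s$, that is, for
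\be
E>s+D-2-h_s\,.
\ee
This is the interior of the known unitarity region \cite{Met95}. For earlier BRST Lagrangians of mixed-symmetry fields in AdS, constructed for two-row diagrams, see \cite{RM}.

\section{Summary and outlook}

We have obtained a covariant Lagrangian formulation for bosonic infinite spin fields of arbitrary symmetry type in $AdS_D$. The fields take values in traceless tensors tangent to a supersphere. The charge \eqref{Q} is nilpotent for all values of the two continuous parameters, and the kernel \eqref{G} makes the action with Lagrangian \eqref{Lag} real. In the class \eqref{class} the theory is equivalent to the light-cone system \eqref{lc} with spectrum \eqref{spec}, and it is ghost-free exactly under the conditions \eqref{pos}. The model of \cite{BFIK} is a one-parameter subfamily at $D=4$. A finite-dimensional spin space gives massive fields of arbitrary symmetry type.

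Some cases are left open. When a real parameter lies in $\gamma+\mathbb Z$, the charge remains nilpotent, but the kernel in cases (II) and (III) can have zeros or poles. We expect the discrete series and the massless mixed-symmetry fields to arise at such values. Our fields are complex, and we have not studied reality or self-duality conditions. Half-integer spins require a first-order operator in addition to $L_0$. Finally, a charge written in covariant derivatives is a natural starting point for studying cubic vertices of these fields in AdS space.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix\\ Hermitian structure of the spin space}

\paragraph{The form.}
Define an antilinear conjugation on $\mathcal S$ that reverses the order of factors, with $n_a^*=n_a$, $n_\oplus^*=n_\oplus$ and $n_\ominus^*=-n_\ominus$. It preserves $n\cdot n$ and each $H_l$. Let $\mathcal I(f)$ be the $H_0$ component of $f$. This functional is invariant, and it is the normalized supersphere integral of \cite{DBS}. We put $\langle f_1|f_2\rangle=\mathcal I(f_1^*f_2)$.

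Repeated use of \eqref{nH} shows that different $H_l$ are orthogonal and that
\be\label{pair}
\langle f_1|f_2\rangle=\frac{f_1^*(\partial/\partial n)\,f_2}{\delta(\delta+2)\cdots(\delta+2l-2)}\,,\qquad f_1,f_2\in H_l\,.
\ee
The numerator is proportional to the full contraction of the two tensors. It is nondegenerate on $H_l$, because $H_l$ is an orthogonal direct summand in the symmetric tensors. With transverse indices, \eqref{pair} is the usual formula for the average over $S^{\delta-1}$.

By construction $n_A^\dagger=n_A^*$. For $f$ of parity $|f|$, one checks on the generators $n_A$ that
\be
(\Gamma_af)^*=(-1)^{|f|}\,\Gamma_af^*\,,\qquad (\Gb_af)^*=-(-1)^{|f|}\,\Gb_af^*\,,
\ee
and these relations extend to products by the Leibniz rule. The invariance of $\mathcal I$ then gives $\Gamma_a^\dagger=-\Gamma_a$ and $\Gb_a^\dagger=\Gb_a$. The other relations in \eqref{herm} follow from \eqref{osp} and \eqref{Csplit}.

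We identify $V$ with $H_1$ and give tensor products the product form. The same conjugation rules hold there, and permutations are unitary. Moreover $P_a^\dagger=-P_a$, $P_\oplus^\dagger=-P_\oplus$ and $P_\ominus^\dagger=P_\ominus$, so $Z$ and $\Pi_\lambda$ are Hermitian. The form is therefore nondegenerate on the image $W_\lambda$ of $\Pi_\lambda$.

\paragraph{The kernel.}
On $V^{\otimes M}$ let $C_{(k)}$ be the Casimir operator of the first $k$ factors, with $C_{(0)}=0$. These operators commute. Following \cite{Naz}, we put
\be
x_k=\tfrac12\big(C_{(k)}-C_{(k-1)}\big)=\gamma+\sum_{j<k}(\mathsf s_{jk}-\mathsf e_{jk})\,.
\ee
Here $\mathsf s_{jk}$ is a transposition, and $\mathsf e_{jk}$ is a contraction followed by an insertion of $g$. We define
\be\label{R}
R(p)=\prod_{k=1}^M\frac{x_k-p}{x_k+p}\,.
\ee

Fix $k$, and write $\mathsf s=\mathsf s_{k,k+1}$, $\mathsf e=\mathsf e_{k,k+1}$ and $u=x_k+x_{k+1}=\frac12(C_{(k+1)}-C_{(k-1)})$. The operator $u$ commutes with $\mathsf s$. Since $g$ is invariant, $u$ gives zero when composed with the contraction or the insertion in the slots $k,k+1$. Thus
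\be\label{JM}
x_{k+1}=\mathsf s\,x_k\,\mathsf s+\mathsf s-\mathsf e\,,\qquad u\,\mathsf e=\mathsf e\,u=0\,.
\ee

We first locate the eigenvalues. Let $v$ be a common eigenvector of $x_k$ and $x_{k+1}$, with eigenvalues $\alpha$ and $\beta$. If $\beta\ne-\alpha$, then $\mathsf ev=0$, and \eqref{JM} gives $x_k\mathsf sv=\beta\,\mathsf sv-v$. Either $\mathsf sv=\pm v$ and $\beta=\alpha\pm1$, or $v$ and $\mathsf sv$ are independent and $\beta$ is an eigenvalue of $x_k$. Since $x_1=\gamma$ and $2\gamma$ is an integer, all eigenvalues lie in $\gamma+\mathbb Z$. So $R(p)$ is defined and invertible for $p\notin\gamma+\mathbb Z$. For bounded $M$ only finitely many values of $p$ are excluded.

Next we show that $R(p)$ commutes with all elementary maps. The factors with labels $k$ and $k+1$ in \eqref{R} combine into
\be\label{two}
1-\frac{2p\,u}{p^2+p\,u+x_kx_{k+1}}\,.
\ee
By \eqref{JM}, $u\,\mathsf s\,x_kx_{k+1}\,\mathsf s=u\,x_{k+1}x_k$, that is, $u\,[\mathsf s,x_kx_{k+1}]=0$. Hence \eqref{two} commutes with $\mathsf s$. The other factors of \eqref{R} also commute with $\mathsf s$, so $R(p)$ commutes with all permutations. When composed with a contraction or an insertion in the slots $k,k+1$, the factor \eqref{two} reduces to $1$, and the remaining $x_j$ become those of $V^{\otimes(M-2)}$. This proves the claim. In particular, $R(p)$ preserves $H_l\otimes V^{\otimes r}$ and $W_\lambda$.

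An elementary vector operator acting on $V^{\otimes M}$ is an elementary map $X$ defined on $V^{\otimes M}\otimes V$. By \eqref{prime}, $X'=X\circ x_{M+1}$. Therefore
\be
R(p)\,X\,(x_{M+1}+p)=X\,R(p)\,(x_{M+1}+p)=X\,(x_{M+1}-p)\,\big(R(p)\otimes1\big)\,,
\ee
which is the second relation in \eqref{Rprop}. On $H_l\otimes V^{\otimes r}$ the first $l$ operators $x_k$ are the real numbers $\gamma+k-1$, and the others are differences of Hermitian Casimir operators. This gives the first relation in \eqref{Rprop}.

Finally, consider the induced operator on transverse tensors. On traceless tensors, the $x_k-\gamma$ reduce to the Jucys--Murphy elements of the symmetric group. Their eigenvalues are the contents $j-i$ of the boxes $(i,j)$ of the diagram. Every $O(D-2)$ component of type $\ell$ is the image of a traceless tensor of symmetry $\ell$ under an elementary map. On every such component, therefore,
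\be\label{Rell}
R(p)=\prod_{(i,j)\in\ell}\frac{\gamma+j-i-p}{\gamma+j-i+p}\,.
\ee

\end{document}
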